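\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\trop}{\mathrm{trop}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\proj}{Proj}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\dv}{div}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem*{fmainthm*}{First Main Theorem}
\newtheorem*{smainthm*}{Second Main Theorem}
\theoremstyle{definition}
\newtheorem{ex}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
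\newtheorem{defn}[lemma]{Definition}

\title{Toric Degenerations and Landau--Ginzburg Models of Fano Complete Intersections in Flag Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every smooth Fano complete intersection in a flag variety $G/P$, of any Lie type and any multidegree, has a very weak Landau--Ginzburg model whose Newton polytope defines a toric degeneration. The model is an explicit Laurent polynomial with positive integer coefficients. It admits a Calabi--Yau compactification with at worst Gorenstein terminal singularities.
\end{abstract}

\section*{Introduction}

A conjecture of V.\,Przyjalkowski predicts that every smooth Fano variety $X$ of dimension $n$ has a mirror which is a Laurent polynomial $f$ in $n$ variables, see \cite{Prz18}. Three things are asked of $f$. The constant terms of its powers should give the regularized quantum period of $X$. The variety $X$ should degenerate to the toric variety defined by the Newton polytope of $f$. Finally, the pencil given by $f$ should have a Calabi--Yau compactification.

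N.\,Ilten, J.\,Lewis, and V.\,Przyjalkowski \cite{ILP} proved this for the seventeen families of Fano threefolds of Picard rank one. Thirteen of these families, numbers 2--9 and 13--17 in \cite[Table 1]{ILP}, have a general member which is a complete intersection in a flag variety $G/P$. We treat all such complete intersections, in every dimension, by a single construction. By a \emph{Fano complete intersection} we mean a subvariety $X\subset G/P$ of codimension $r\geq0$ and positive dimension, cut out by sections of nontrivial nef line bundles $\lambda_1,\dots,\lambda_r$ such that $-K_{G/P}-\sum\lambda_j$ is ample. When $G/P$ has Picard rank one, the last condition just says that $X$ is Fano.

\begin{fmainthm*}[Theorem \ref{thm:main}]
Let $G$ be a semisimple complex group and $P$ a parabolic subgroup. Every smooth Fano complete intersection $X\subset G/P$ has a very weak Landau--Ginzburg model $f_X$, given by formula \eqref{eq:f}. Moreover, $X$ has a $\QQ$-Gorenstein degeneration to the toric variety whose moment polytope is dual to the Newton polytope of $f_X$.
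\end{fmainthm*}

The difficulty is to find a nef partition, that is, to split an anticanonical boundary into parts of prescribed classes $\lambda_j$ and a remainder. The standard boundary of $G/P$ has too few components for this. On the adjoint variety of $E_8$ it has $9$ components, while the Fano linear section of codimension $28$ needs $29$ parts. We therefore let the toric degeneration of $G/P$ depend on the $\lambda_j$. A decomposition of $-K_{G/P}$ into nef classes gives a broken line in the weight space, starting at the half-sum of the positive roots. The order in which this line crosses the root hyperplanes is a reduced word, and the corresponding Nakashima--Zelevinsky degeneration has the required partition (Theorem \ref{thm:nef}). The same line is used to compactify the model.

\begin{smainthm*}[Theorem \ref{thm:cy}]
The torus on which $f_X$ is defined is an open subset of a projective variety $Z$ with $\QQ$-factorial Gorenstein terminal singularities, such that $f_X$ extends to a morphism $Z\to\PP^1$ whose fibers are anticanonical divisors.
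\end{smainthm*}

The definition of a \emph{weak} Landau--Ginzburg model in \cite{ILP} asks for a smooth Calabi--Yau compactification. We do not prove that $Z$, or its part over $\CC$, can be chosen smooth. This is the one respect in which our results fall short of Przyjalkowski's conjecture for these varieties.

Since \cite{ILP}, the conjecture has been established for all smooth Fano threefolds \cite{CCGK,KKPS,Prz17}, and it holds for complete intersections in projective space, see \cite{Prz18}. V.\,Przyjalkowski and C.\,Shramov proved the period condition for complete intersections in Grassmannians \cite{PS15}, and recently the period and toric conditions for smooth well formed weighted complete intersections \cite{PS26}. C.\,Doran and A.\,Harder \cite{DH} obtained Laurent polynomials and toric degenerations for certain complete intersections in toric varieties and in flag varieties of type $A$. Nef partitions of toric degenerations were constructed in type $A$ in \cite{BCKS} and for minuscule varieties in \cite{Miu}. For $G/P$ itself, toric degenerations are known from \cite{Cal,AB,FN,CKKP}. Its mirror is due to K.\,Rietsch \cite{Rie}, and the mirror theorem to T.\,Lam and N.\,Templier \cite{LT} in the minuscule case and to C.\,H.\,Chow \cite{Ch23} in general. We rely on Chow's theorem and on the geometric crystals of A.\,Berenstein and D.\,Kazhdan \cite{BK}.

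Section \ref{sec:prelim} fixes notation and recalls the mirror of $G/P$. In Section \ref{sec:degen} we construct the nef partitions, the polynomial $f_X$, and the degeneration. The first main theorem is proved in Section \ref{sec:main} and the second in Section \ref{sec:cy}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Polytopes and Toric Varieties}

Let $N$ and $M$ be dual lattices. For $0\neq f\in\CC[N]$ we write $[f]$ for the constant term and $\Delta_f$ for the Newton polytope. For $m\in M_\RR$ put
$$
f^\trop(m)=\min_{v\in\Delta_f}\pair{m}{v},\qquad \Delta_f^*=\{m\in M_\RR\mid f^\trop(m)\geq-1\}.
$$
For fixed $m$, the function $f\mapsto f^\trop(m)$ extends to a valuation on rational functions. Tropicalization is compatible with composition of subtraction-free rational maps. If the origin is interior to $\Delta_f$, then $\Delta_f^*$ is a rational polytope. As in \cite{ILP}, we then set
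$$
\widetilde\PP(\Delta_f^*)=\proj\CC\big[\{(m,e)\in M\times\ZZ_{\geq0}\mid m\in e\Delta_f^*\}\big].
$$
A \emph{degeneration} of $X$ to $X_0$ is a flat projective family $\cX$ over a smooth connected curve, having $X$ and $X_0$ as fibers and smooth away from $X_0$. It is \emph{$\QQ$-Gorenstein} if $\cX$ is normal and $K_\cX$ is $\QQ$-Cartier.

\subsection{Flag Varieties}

We may assume that $G$ is simply connected and that $P$ contains no simple factor of $G$. Let $\alpha_i$, $\omega_i$, $s_i$, for $i\in I$, be the simple roots, fundamental weights, and simple reflections, and let $\rho=\sum\omega_i$. Let $K\subset I$ index the simple roots outside the Levi subgroup of $P$. The Picard group of $G/P$ is $\Lambda=\bigoplus_{k\in K}\ZZ\omega_k$, and the nef classes form $\Lambda^+=\bigoplus_{k\in K}\ZZ_{\geq0}\omega_k$. A class in $\Lambda_\RR$ is ample if all its coordinates are positive. The space of sections of $\lambda\in\Lambda^+$ is the dual $V(\lambda)^*$ of the irreducible module with highest weight $\lambda$.

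Let $\Phi^P$ be the set of positive roots outside the Levi subgroup. Its cardinality is $\ell=\dim G/P$, and its sum $\kappa$ is the anticanonical class. Put $w=w_Pw_0$, where $w_P$ and $w_0$ are the longest elements in the Weyl groups of the Levi subgroup and of $G$. Then $w\rho=\rho-\kappa$. Given a reduced word $w=s_{i_1}\cdots s_{i_\ell}$, put
$$
w_{(p)}=s_{i_1}\cdots s_{i_p},\qquad \beta_p=w_{(p-1)}\alpha_{i_p}.
$$
The roots $\beta_1,\dots,\beta_\ell$ enumerate $\Phi^P$, and every $i\in I$ occurs in the word.

Let $F_i$ be the negative Chevalley generators and $\mathbf v_\lambda\in V(\lambda)$ a highest weight vector. A nonzero section $g\in V(\lambda)^*$ gives a nonzero polynomial
\begin{equation}\label{eq:poly}
\pair{g}{\exp(z_\ell F_{i_\ell})\cdots\exp(z_1F_{i_1})\mathbf v_\lambda}\in\CC[z_1,\dots,z_\ell],
\end{equation}
and this assignment is multiplicative. Let $\Gamma_\lambda\subset\ZZ^\ell$ be the set of leading exponents of these polynomials for the lexicographic order with $z_1>\dots>z_\ell$. It has $\dim V(\lambda)$ elements. To describe it, define for $a\in\ZZ^\ell$
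\begin{gather*}
\sigma_p(a)=a_p+\sum_{l>p}\pair{\alpha_{i_l}}{\alpha_{i_p}^\vee}a_l,\qquad \varepsilon_i(a)=\max_{i_p=i}\sigma_p(a),\\
\varphi_i(\lambda,a)=\varepsilon_i(a)+\pair{\lambda-\textstyle\sum_pa_p\alpha_{i_p}}{\alpha_i^\vee}.
\end{gather*}
Let $\tilde f_ia$ be obtained by adding $1$ to $a_p$, for the smallest $p$ with $i_p=i$ and $\sigma_p(a)=\varepsilon_i(a)$.

\begin{thm}[Nakashima \cite{Nak}, Fujita--Naito \cite{FN}]\label{thm:FN}
Extend the word to an infinite sequence containing every index infinitely often, and use the same formulas for finitely supported sequences $a$. For $\lambda\in\Lambda^+$, the set $\Gamma_\lambda$, padded with zeros, is the smallest set which contains $0$ and contains $\tilde f_ia$ whenever it contains $a$ and $\varphi_i(\lambda,a)>0$.
\end{thm}

Here \cite{FN} identifies $\Gamma_\lambda$ with the image of the crystal of $V(\lambda)$ under the Kashiwara embedding, and \cite{Nak} describes the crystal operators. If $a\in\ZZ^\ell$ has $\varepsilon_i(a)\geq0$, then padding does not affect $\varepsilon_i$, $\varphi_i$, or $\tilde f_i$, because the additional $\sigma_p$ vanish.

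\subsection{Mirror Symmetry for Flag Varieties}

The \emph{quantum period} of a smooth Fano variety $X$ is the series
$$
G_X(s)=1+\sum_{d}\langle[\mathrm{pt}]\,\psi^{-K_X\cdot d-2}\rangle_{0,1,d}\;s^{-K_X\cdot d},
$$
where $d$ runs over curve classes with $-K_X\cdot d\geq2$. Multiplying its $m$-th coefficient by $m!$ gives the series $I^X_{H^0}$ of \cite{ILP}, so the following agrees with the definition used there.

\begin{defn}
A Laurent polynomial $f$ in $\dim X$ variables is a \emph{very weak Landau--Ginzburg model} for $X$ if the origin is interior to $\Delta_f$ and $[e^{s(f-\alpha)}]=G_X(s)$ for some $\alpha\in\CC$.
\end{defn}

Effective curve classes on $G/P$ are indexed by $d\in\ZZ_{\geq0}^K$, with $\omega_k\cdot d=d_k$. Let $n_d=\langle[\mathrm{pt}]\,\psi^{\kappa\cdot d-2}\rangle_{0,1,d}$ be the corresponding invariants of $G/P$, with $n_0=1$. For a smooth Fano complete intersection $X$, put $\kappa_X=\kappa-\sum_{j=1}^r\lambda_j$. The quantum Lefschetz theorem \cite{Kim,CG} gives a constant $\alpha$ such that
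\begin{equation}\label{eq:QL}
G_X(s)=e^{-\alpha s}\sum_dn_d\prod_{j=1}^r(\lambda_j\cdot d)!\;s^{\kappa_X\cdot d}.
\end{equation}

We now recall the mirror of $G/P$. Let $\check G$ be the Langlands dual group, with opposite maximal unipotent subgroups $U,U_-$ and Borel subgroup $\check B_-\supset U_-$. Let $\gamma$ be the projection from $\check B_-$ to the maximal torus. Weights of $G$ are cocharacters of this torus. Under the $i$-th homomorphism $\mathrm{SL}_2\to\check G$, let $x_i(t)$, $y_i(t)$, $\bar s_i$, $b_i(t)$ be the images of
$$
\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad
\begin{pmatrix}1&0\\t&1\end{pmatrix},\qquad
\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
\begin{pmatrix}t^{-1}&0\\1&t\end{pmatrix}.
$$
Let $\chi\colon U\to\CC$ be the homomorphism with $\chi(x_i(t))=t$ for all $i$. Put $\bar w=\bar s_{i_1}\cdots\bar s_{i_\ell}$ and $Y=\check B_-\cap U\bar wU$. We identify $q\in(\CC^*)^K$ with $\prod_k\omega_k(q_k)\in\check G$. The \emph{potential} is the regular function on $(\CC^*)^K\times Y$ given by
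$$
\cW(q,b)=\chi(u)+\chi(u'),\qquad\text{where } qb=uq\bar wu',\quad u,u'\in U.
$$
It does not depend on the factorization \cite{BK,Rie}. We need three standard facts, for which see \cite[\S4 and Theorem 5.8]{BZ}, \cite[\S7]{Rie}, and \cite[\S4]{Ch25}.

\begin{enumerate}
\item[(a)] The map $t\mapsto b(t)=b_{i_1}(t_1)\cdots b_{i_\ell}(t_\ell)$ is an open embedding $(\CC^*)^\ell\to Y$. Generalized minors of $b(t)$ are Laurent polynomials with nonnegative integer coefficients.
\item[(b)] Each $b\in Y$ is uniquely of the form $u\bar wu'$ with $u\in U\cap\bar wU_-\bar w^{-1}$ and $u'\in U$. Setting $u'=x_{i_\ell}(v_\ell)\cdots x_{i_1}(v_1)$ defines a second open torus in $Y$, with coordinates $v_p$. Positive real $t$ correspond to positive real $v$, and
\begin{equation}\label{eq:wt}
\gamma(b)^{-1}=\prod_p\alpha_{i_p}(t_p)=\prod_p\beta_p(v_p).
\end{equation}
\item[(c)] The form $\Omega=\dlog v_1\wedge\dots\wedge\dlog v_\ell$ extends to a regular form on $Y$. Up to a scalar, it is Rietsch's volume form.
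\end{enumerate}

In (b), the element $u$ involves only the simple roots indexed by $K$. Reading off $\chi(u')$ and $\chi(quq^{-1})$ from matrix coefficients, we get
\begin{equation}\label{eq:W}
\cW=A+\sum_{k\in K}q_kB_k,\qquad A=\sum_{i\in I}\mathsf D_{w\omega_i^\vee,\,s_i\omega_i^\vee}(b),\qquad B_k=\mathsf D_{-s_k\omega_k^\vee,\,-w_0\omega_k^\vee}(b).
\end{equation}
Here $\mathsf D$ denotes the generalized minors of \cite{BZ}, taken in the simply connected cover of $\check G$. In the second chart, $A=\sum v_p$. Unless stated otherwise, we regard $\cW$ as a Laurent polynomial in $q$ and $t$. By (a), its coefficients are positive integers.

Let $T\subset G$ be the maximal torus and let $h\in\operatorname{Lie}T$. Consider the relative top forms on $(\CC^*)^K\times Y$ over $(\CC^*)^K$, modulo the image of the de Rham differential twisted by $e^\cW\gamma(qb)^{-h}$. The Gauss--Manin connection makes this quotient a $\mathcal D$-module $\mathcal H_h$ on $(\CC^*)^K$. We use Chow's theorem at $\hbar=1$.

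\begin{thm}[{Chow \cite[Theorem 1.2]{Ch23}}]\label{thm:chow}
For $G$ simple, $\mathcal H_h$ is isomorphic to the $T$-equivariant small quantum cohomology of $G/P$ at the parameter $h$, with the connection $q_k\partial_{q_k}+c_1^T(\omega_k)\star$. The isomorphism sends the class of $\Omega$ to $1$.
\end{thm}

\begin{prop}\label{prop:period}
For every reduced word, the constant term of $e^{\cW}$ with respect to $t$ is $\sum_dn_dq^d$.
\end{prop}

\begin{proof}
Both sides are multiplicative in products, so let $G$ be simple.

We first show that a regular function $g$ on $Y$ has the same constant term in both charts. The form $\Omega$ has at most simple poles on every smooth birational model of $Y$, and it is regular on the $t$-torus. Hence it is a nonzero constant times $\dlog t_1\wedge\dots\wedge\dlog t_\ell$. Expand rational forms as iterated Laurent series in $t$. The residue vanishes on exact forms, and $v^m\Omega$ is exact for $m\neq0$. So both constant terms of $g$ equal $\operatorname{res}(g\Omega)/\operatorname{res}(\Omega)$.

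We now work in the $v$-chart, with $h$ very general. Define a linear functional by
$$
\mathcal I_h(v^m)=\prod_p(-1)^{m_p}\frac{\Gamma(\beta_p(h)+m_p)}{\Gamma(\beta_p(h))}.
$$
It vanishes on the image of each operator $v_p\partial_{v_p}+v_p+\beta_p(h)$. Put $q^{-h}=\prod q_k^{-\omega_k(h)}$. By \eqref{eq:wt} and \eqref{eq:W}, the rule
$$
g\Omega\longmapsto q^{-h}\,\mathcal I_h\big(g\exp(\textstyle\sum_k q_kB_k)\big)
$$
is a solution of $\mathcal H_h$ with values in $q^{-h}\CC[[q]][q^{-1}]$.

The quantum connection has a basis of solutions indexed by the $T$-fixed points $x$ of $G/P$, obtained by restricting Givental's fundamental solution. The solution indexed by $x$ takes values in $q^{\nu(x)}\CC[[q]][q^{-1}]$, where $\nu(x)_k=c_1^T(\omega_k)|_x$. It sends $1$ to the restricted $J$-function $q^{\nu(x)}\sum_dJ_d|_x\,q^d$, with $J_0=1$. The $\nu(x)$ are distinct modulo $\ZZ^K$. By Theorem \ref{thm:chow}, our solution is therefore a multiple of one of these. Comparing leading terms gives
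$$
\mathcal I_h\Big(\prod_kB_k^{d_k}/d_k!\Big)=J_d|_x\qquad\text{for all }d.
$$
A single $x$ works for a Zariski dense set of $h$, and both sides are rational in $h$ and regular at $h=0$. There the right side equals $n_d$, and $\mathcal I_0(v^m)=[v^me^{v_1+\dots+v_\ell}]$. This proves the claim.
\end{proof}

\section{Toric Degenerations of Complete Intersections}\label{sec:degen}

\subsection{The Cone of the Potential}

We pair the exponent of $q^dt^m$ with $(\lambda,a)\in\Lambda\oplus\ZZ^\ell$ by $\lambda\cdot d+a\cdot m$. Define
$$
C=\{x\in\Lambda_\RR\oplus\RR^\ell\mid\cW^\trop(x)\geq0\},\quad S=C\cap(\Lambda\oplus\ZZ^\ell),\quad S_\lambda=\{a\mid(\lambda,a)\in S\}.
$$
Then $C$ is a convex rational polyhedral cone. The next statement is essentially contained in \cite[\S6]{BK}. We prove it because we need the exact coordinates.

\begin{prop}\label{prop:cone}
We have $S_\lambda=\Gamma_\lambda$ for $\lambda\in\Lambda^+$, and $S_\lambda=\emptyset$ otherwise.
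\end{prop}

\begin{proof}
Let $m_p$ be the monomial in $t$ with tropicalization $-\sigma_p$. Since $b_i(t)=\alpha_i(t^{-1})y_i(t^{-1})$, we have $b(t)=\gamma(b(t))\,y_{i_1}(m_1)\cdots y_{i_\ell}(m_\ell)$. Fix $i$. Put $E=\sum_{i_p=i}m_p$, and let $E_{\geq p}$ and $E_{<p}$ be its partial sums. For a parameter $z$, put $\theta=(z-1)/E$. In $\mathrm{SL}_2$ one has
$$
y_i(E)\,x_i(\theta)=x_i(\theta/z)\,\alpha_i(z^{-1})\,y_i(E/z),\qquad z=1+\theta E.
$$
Moving $x_i(\theta)$ to the left through the factors of $b(t)$ thus gives
$$
q\,b(t)\,x_i(\theta)=x_i\big(\alpha_i^\vee(\gamma(qb(t)))\,\theta/z\big)\;q\,b(t').
$$
Here $t'_p=t_p$ if $i_p\neq i$. Applying the same identity to $b_{i_p}(t_p)\cdots b_{i_\ell}(t_\ell)$ shows that $\prod_{l\geq p,\,i_l=i}t_l$ gets multiplied by
$$
1+\theta E_{\geq p}=(zE_{\geq p}+E_{<p})/E.
$$
The element $b(t')$ is the unique element of $\check B_-\cap x_i(\CC)b(t)x_i(\CC)$ with torus part $\alpha_i(z^{-1})\gamma(b(t))$. Hence $t\mapsto t'$ is a subtraction-free rational action of $\CC^*$. By the last display, its tropicalization is the action of $\ZZ$ generated by $\tilde f_i$. The definition of $\cW$ gives
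$$
\cW(q,t')=\cW(q,t)+\frac{z-1}{E}+\frac{(z^{-1}-1)\,\alpha_i^\vee(\gamma(qb(t)))}{E}.
$$
Tropicalizing, we find that $\cW^\trop(\lambda,\tilde f_i^{\,e}a)$ is the minimum of $\varepsilon_i(a)+e$, of $\varphi_i(\lambda,a)-e$, and of a term independent of $e$. So for $a\in S_\lambda$,
\begin{equation}\label{eq:string}
\tilde f_i^{\,e}a\in S_\lambda\iff-\varepsilon_i(a)\leq e\leq\varphi_i(\lambda,a).
\end{equation}
In particular, $\varepsilon_i$ and $\varphi_i$ are nonnegative on $S$. If $\lambda\in\Lambda^+$, then $0\in S_\lambda$ by \eqref{eq:W}, and Theorem \ref{thm:FN} gives $\Gamma_\lambda\subset S_\lambda$.

Conversely, let $\lambda\in\Lambda$ and $a\in S_\lambda$. Put $t_p=s^{a_p}$ and let $s\to0^+$. Then $A=\sum v_p$ stays bounded, and all $v_p$ are positive. By \eqref{eq:wt}, the product $\prod t_p=\prod v_p^{\hgt\beta_p}$ stays bounded, so $|a|:=\sum a_p\geq0$.

We show by induction on $|a|$ that $\lambda\in\Lambda^+$ and $a\in\Gamma_\lambda$. Suppose that $\varepsilon_i(a)>0$ for some $i$. By \eqref{eq:string}, $a=\tilde f_ia'$ with $a'\in S_\lambda$ and $\varphi_i(\lambda,a')>0$, so the induction hypothesis applies. Otherwise all $\sigma_p(a)\leq0$. Iterating the identity $\sum_{l\geq p}a_l\alpha_{i_l}=\sigma_p(a)\alpha_{i_p}+s_{i_p}\sum_{l>p}a_l\alpha_{i_l}$ gives $\sum a_p\alpha_{i_p}=\sum\sigma_p(a)\beta_p$. Since $|a|\geq0$, all $\sigma_p(a)$ vanish and $a=0$. Finally, $\pair{\lambda}{\alpha_i^\vee}=\varphi_i(\lambda,0)\geq0$.
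\end{proof}

The following point of $S$ plays the role of the toric boundary. For complete flag varieties, compare \cite{Judd}.

\begin{lemma}\label{lem:c}
Every exponent of $\cW$ takes the value $1$ on
$$
c=\big(\kappa;\ \pair{\kappa-\rho}{\beta_1^\vee},\dots,\pair{\kappa-\rho}{\beta_\ell^\vee}\big).
$$
\end{lemma}

\begin{proof}
For any weight $\mu$ one has $b_i(t)\mu(s)^{-1}=(s_i\mu)(s)^{-1}\,b_i(s^{\pair{\mu}{\alpha_i^\vee}}t)$. Using this $\ell$ times, together with $w\rho=\rho-\kappa$, we get
$$
\rho(s)\,q\,b(t)\,\rho(s)^{-1}=\kappa(s)q\;b(t'),\qquad t'_p=s^{\pair{\kappa-\rho}{\beta_p^\vee}}t_p.
$$
Conjugation by $\rho(s)$ multiplies $\chi$ by $s$. Hence $\cW(\kappa(s)q,t')=s\,\cW(q,t)$.
\end{proof}

We also need a supply of explicit points of $S$.

\begin{lemma}\label{lem:points}
Let $\lambda\in\Lambda^+$ and $0\leq m\leq m'\leq\ell$, and put $J=\{i_{m+1},\dots,i_{m'}\}$. Let $\nu$ be a weight with $0\leq\pair{\nu}{w_{(m)}\alpha_j^\vee}\leq\pair{\lambda}{w_{(m)}\alpha_j^\vee}$ for all $j\in J$. Then $S_\lambda$ contains
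$$
a=\big(\pair{\lambda}{\beta_1^\vee},\dots,\pair{\lambda}{\beta_m^\vee},\ \pair{\nu}{\beta_{m+1}^\vee},\dots,\pair{\nu}{\beta_{m'}^\vee},\ 0,\dots,0\big).
$$
\end{lemma}

\begin{proof}
Write $F^a=F_{i_\ell}^{a_\ell}\cdots F_{i_1}^{a_1}$. To see that $a\in\Gamma_\lambda$, we must show that $F^a\mathbf v_\lambda$ is not in the span of the vectors $F^{a'}\mathbf v_\lambda$ of the same weight with $a'>a$.

Each of $a_1,\dots,a_m$ in turn is the largest exponent giving a nonzero vector. The result of these $m$ steps is an extremal vector $\mathbf v$ of weight $w_{(m)}^{-1}\lambda$. So we need only consider $a'$ with the same first $m$ entries as $a$. By weights, the remaining factors of $F^{a'}$ involve only the $F_j$ with $j\in J$.

Let $\mathfrak g_J$ be the semisimple subalgebra defined by $J$. The vector $\mathbf v$ is a highest weight vector for $\mathfrak g_J$, and both $w_{(m)}^{-1}\nu$ and $w_{(m)}^{-1}(\lambda-\nu)$ are dominant for $\mathfrak g_J$. Hence the $\mathfrak g_J$-module generated by $\mathbf v$ surjects onto the irreducible one with highest weight $w_{(m)}^{-1}\nu$, by a map which commutes with the $F_j$ and preserves highest weight vectors. In that module, $a_{m+1},\dots,a_{m'}$ are again the successive largest exponents. Thus $F^a\mathbf v_\lambda$ has nonzero image, while each $F^{a'}\mathbf v_\lambda$ maps to zero.
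\end{proof}

Taking $m'=m$, we see that for $\lambda\in\Lambda^+$ and $0\leq m\leq\ell$,
\begin{equation}\label{eq:e}
\mathbf e(\lambda,m):=\big(\lambda;\ \pair{\lambda}{\beta_1^\vee},\dots,\pair{\lambda}{\beta_m^\vee},0,\dots,0\big)\in S.
\end{equation}
We extend $\mathbf e(\lambda,m)$ linearly to real $\lambda$. Let $C_1\subset C$ be the cone generated by all $(\omega_k,a)\in S$ with $k\in K$. It contains $\mathbf e(\lambda,m)$ for every nef real class $\lambda$.

\subsection{Nef Partitions from Paths}\label{subsec:paths}

Fix a decomposition $\kappa=\mu_1+\dots+\mu_L$ with $\mu_j\in\Lambda^+$. Let $\pi\colon[0,L]\to\rho+\Lambda_\RR$ be the path which is linear between consecutive integers and has $\pi(j)=\rho-\mu_1-\dots-\mu_j$. It runs from $\rho$ to $w\rho$. For $0<\epsilon<1$ put
$$
\pi_\epsilon(\tau)=(1-\epsilon)\,\pi(\tau)+\epsilon\,(\rho-\tau\kappa/L).
$$
If $\tau<\tau'$, then $\pi_\epsilon(\tau)-\pi_\epsilon(\tau')$ is ample. So $\pi_\epsilon$ crosses the hyperplane of each root in $\Phi^P$ exactly once, and meets no other root hyperplane.

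Translate $\pi_\epsilon$ by a generic real weight $\delta$, which need not lie in $\Lambda_\RR$. We take $\delta$ so small that the same hyperplanes are crossed and distinct crossing times keep their order. The path $\pi_\epsilon+\delta$ crosses the hyperplanes one at a time. It therefore defines a reduced word for $w$, in which $\beta_p$ is the $p$-th root crossed. We call a reduced word \emph{compatible} with the decomposition if it arises in this way for arbitrarily small $\epsilon$. Compatible words exist, since there are only finitely many reduced words. Write $x_+=\max(x,0)$.

\begin{thm}\label{thm:nef}
For a compatible word and $1\leq j\leq L$, define
$$
c^{(j)}=(\mu_j,a^{(j)}),\qquad a^{(j)}_p=\pair{-\pi(j)}{\beta_p^\vee}_+-\pair{-\pi(j-1)}{\beta_p^\vee}_+.
$$
These points lie in $S\cap C_1$, and their sum is $c$. Every exponent of $\cW$ takes the value $1$ on exactly one of them and vanishes on the others.
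\end{thm}

\begin{proof}
Let $\epsilon\to0$ along a sequence for which the given word arises and the crossing times of $\pi_\epsilon$ converge. In the limit we get $\tau_1\leq\dots\leq\tau_\ell$ with $\pair{\pi(\tau_p)}{\beta_p^\vee}=0$. The function $\pair{-\pi(\tau)}{\beta_p^\vee}$ is nondecreasing, and has slope $\pair{\mu_j}{\beta_p^\vee}$ on $[j-1,j]$. Thus $a^{(j)}_p$ is this slope times the length of $[j-1,j]\cap(\tau_p,L]$. With $m(\tau)=\#\{p\mid\tau_p<\tau\}$, this says
$$
c^{(j)}=\int_{j-1}^j\mathbf e(\mu_j,m(\tau))\,d\tau.
$$
So $c^{(j)}\in C_1$ by \eqref{eq:e}. It is a lattice point because $\pi(j)$ and $\pi(j-1)$ are integral weights. The sum of the $c^{(j)}$ telescopes to $c$. By Lemma \ref{lem:c}, the values of an exponent of $\cW$ on the $c^{(j)}$ are nonnegative integers with sum $1$.
\end{proof}

\begin{remark}
Ordering roots by their crossing times along a line is familiar from the alcove model \cite{LP}. The integrality of the average above is of the same kind as for Lakshmibai--Seshadri paths \cite{Lit}. If $P$ is maximal, with $K=\{k\}$, a compatible word lists $\Phi^P$ by increasing $\pair{\rho}{\beta^\vee}/\pair{\omega_k}{\beta^\vee}$.
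\end{remark}

\subsection{Degeneration of a Complete Intersection}\label{subsec:ci}

Let $X\subset G/P$ be a smooth Fano complete intersection of classes $\lambda_1,\dots,\lambda_r$. Put $\varpi=\sum_{k\in K}\omega_k$ and $\lambda_0=\kappa_X-\varpi$. Since $\kappa_X$ is ample, $\lambda_0\in\Lambda^+$. Write $\lambda_j=\sum_kd_{jk}\omega_k$ for $0\leq j\leq r$. From now on, we fix a word compatible with the decomposition
$$
\kappa=\varpi+\lambda_0+\lambda_1+\dots+\lambda_r.
$$
As $\rho-\varpi$ is dominant, the first point in Theorem \ref{thm:nef} is $(\varpi,0)$. Denote the remaining ones by $c_j=(\lambda_j,u_j)$, for $0\leq j\leq r$. The exponents of $\cW$ with value $1$ on $(\varpi,0)$ are exactly those of the $q_kB_k$. Hence
$$
A=A_0+A_1+\dots+A_r,
$$
where $A_j$ collects the terms whose exponents have value $1$ on $c_j$. In the grading of $\CC[t^{\pm1}]$ defined by $u_j\in\ZZ^\ell$, all $A_i$ and $B_k$ are homogeneous, with
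\begin{equation}\label{eq:deg}
\deg_{u_j}A_i=\delta_{ij},\qquad\deg_{u_j}B_k=-d_{jk}\qquad(0\leq i,j\leq r).
\end{equation}
For $j\geq1$ we have $A_j\neq0$. Otherwise $-c_j$ would lie in $S$, contrary to Proposition \ref{prop:cone}. So \eqref{eq:deg} shows that $u_1,\dots,u_r$ are part of a basis of $\ZZ^\ell$. Let $M=\ZZ^\ell/\langle u_1,\dots,u_r\rangle$, and let $N$ be its dual. These lattices have rank $n=\dim X$. We define
\begin{equation}\label{eq:f}
f_X=A_0+\sum_{k\in K}B_k\prod_{j=1}^rA_j^{d_{jk}}.
\end{equation}
By \eqref{eq:deg}, $f_X$ lies in $\CC[N]$. Its coefficients are positive integers. The formula has the same shape as the Hori--Vafa polynomials of \cite[\S2.1]{ILP}.

\begin{thm}\label{thm:degen}
The origin is interior to $\Delta_{f_X}$, and $X$ has a $\QQ$-Gorenstein degeneration to $\widetilde\PP(\Delta_{f_X}^*)$.
\end{thm}

We will cut the toric limit of $G/P$ by binomials, one at a time. The following lemma is a variant of a construction of W.\,Bruns and T.\,R\"omer \cite{BR}; see also \cite{DH}. For a Laurent polynomial $H$ with exponents in the dual of a lattice $M'$, put $S(H)=\{m\in M'\mid H^\trop(m)\geq0\}$. We write $\mathsf z^m$ for monomials in semigroup algebras.

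\begin{lemma}\label{lem:elim}
Let $H=H_++\sum_{e\geq0}H_{-e}$ have positive coefficients, with $H_+\neq0$, and let $x,y\in M'$. Suppose that the exponents of $H_+$ take the values $(1,0)$ on $(x,y)$, and those of $H_{-e}$ take the values $(0,e)$. Then $H'=\sum_eH_{-e}H_+^e$ has exponents in the dual of the lattice $M'/\ZZ(x-y)$, and projection induces an isomorphism
$$
\CC[S(H)]/(\mathsf z^x-\mathsf z^y)\cong\CC[S(H')].
$$
\end{lemma}

\begin{proof}
The vector $u=x-y$ is primitive, and the exponents of $H'$ vanish on it. For $m\in M'$ and $i\in\ZZ$, the point $m+iu$ lies in $S(H)$ if and only if
$$
i\geq-H_+^\trop(m)\qquad\text{and}\qquad H_{-e}^\trop(m)\geq ei\ \text{ whenever }H_{-e}\neq0.
$$
These $i$ form an interval. It is nonempty exactly when it contains $-H_+^\trop(m)$, that is, when $(H')^\trop(m)\geq0$. Therefore $\CC[S(H)]\to\CC[S(H')]$ is surjective, and its kernel is spanned by the binomials $\mathsf z^{m+u}-\mathsf z^m$ with $m,m+u\in S(H)$.

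For such $m$ we have $m-y\in S(H)$. Indeed, an exponent of $H_+$ has the same value on $m-y$ as on $m$, and any other exponent has the same value as on $m+u$. So the binomial equals $\mathsf z^{m-y}(\mathsf z^x-\mathsf z^y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:degen}]
For $0\leq j\leq r$, put
$$
H^{(j)}=A_0+\sum_{i>j}A_i+\sum_kq_kB_k\prod_{i=1}^jA_i^{d_{ik}}.
$$
Then $H^{(0)}=\cW$. Lemma \ref{lem:elim} applies to $H^{(j-1)}$ with $x=c_j$, $y=(\lambda_j,0)$, and $H_+=A_j$, and it produces $H^{(j)}$. At each step we divide a domain by a nonzero element. So the binomials $g_j=\mathsf z^{c_j}-\mathsf z^{(\lambda_j,0)}$ form a regular sequence in $\CC[S]$, and
$$
\CC[S]/(g_1,\dots,g_r)=\CC[S'],\qquad S'=S(H^{(r)})\subset\Lambda\oplus M,
$$
as $\Lambda$-graded rings. The semigroup $S'$ is the image of $S$.

The point $c'=(\varpi,0)+c_0$ has degree $\kappa_X$, and every exponent of $H^{(r)}$ takes the value $1$ on it. Setting $q=1$ turns $H^{(r)}$ into $f_X$ without cancellation. Hence, for $e\geq0$ and $m\in M$,
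\begin{equation}\label{eq:slice}
ec'+(0,m)\in S'\iff f_X^\trop(m)\geq-e.
\end{equation}
For $e=0$ only $m=0$ occurs, because $S_0=\{0\}$. So the origin is interior to $\Delta_{f_X}$, and $\proj\bigoplus_e\CC[S']_{e\kappa_X}=\widetilde\PP(\Delta_{f_X}^*)$.

Next let $R=\bigoplus_{\lambda\in\Lambda^+}V(\lambda)^*$ be the Cox ring of $G/P$, with its graded pieces realized by \eqref{eq:poly}. By Proposition \ref{prop:cone}, there are finitely many homogeneous elements whose leading exponents generate $S$. Choose integer weights for $z_1,\dots,z_\ell$ which single out the leading terms of these elements. The initial algebra of $R$ for these weights contains $\CC[S]$, and equals it by comparing dimensions in each degree. The Rees construction gives a $\Lambda$-graded $\CC[\zeta]$-algebra $\cR$ with free graded pieces, such that $\cR/\zeta\cR=\CC[S]$ and $\cR[\zeta^{-1}]=R[\zeta^{\pm1}]$.

Choose $\hat g_j\in\cR_{\lambda_j}$ which equals $g_j$ at $\zeta=0$ and equals the $j$-th equation of $X$ at $\zeta=1$. Let
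$$
\cX=\proj\bigoplus_{e\geq0}\big(\cR/(\hat g_1,\dots,\hat g_r)\big)_{e\kappa_X}\longrightarrow\mathbb A^1.
$$
The fibers over $0$ and $1$ are $\widetilde\PP(\Delta_{f_X}^*)$ and $X$. The family is flat over $0$, because $g_1,\dots,g_r$ is a regular sequence. Over $\zeta\neq0$ it is a family of zero schemes in $G/P$. After removing finitely many points other than $0$ and $1$ from the base, these are smooth complete intersections. This gives the degeneration.

The central fiber is a normal irreducible principal divisor, so $\cX$ is normal. For sufficiently divisible $e$, the sheaf $\mathcal O(e)$ is invertible. By adjunction, it agrees with $\mathcal O(-eK_\cX)$ off the central fiber, and hence everywhere.
\end{proof}

\begin{ex}[$X_{16}$]
Let $G=\mathrm{Sp}_6$, with $\alpha_3$ long, and let $K=\{3\}$. Then $G/P$ is the Lagrangian Grassmannian and $\kappa=4\omega_3$. Three hyperplanes cut out the threefold $X_{16}$, and $\lambda_0=0$. For the word $(3,2,3,1,2,3)$, the numbers $\pair{\rho}{\beta_p^\vee}$ are $1,3,2,4,5,3$, and the numbers $\pair{\omega_3}{\beta_p^\vee}$ are $1,2,1,2,2,1$. This word is compatible, and
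$$
u_1=(1,1,0,0,0,0),\qquad u_2=(1,2,1,2,1,0),\qquad u_3=(1,2,1,2,2,1).
$$
One finds $B_3=1/t_1$, $A_0=0$, and
$$
A_1=\frac{(t_2+t_1t_3)^2}{t_2t_3^2}+\frac{t_2}{t_4},\qquad A_2=\frac{(t_5+t_3t_6)^2}{t_5t_6^2}+\frac{t_4}{t_5},\qquad A_3=t_6.
$$
In the variables $x=t_1t_3/t_2$, $y=t_5/(t_3t_6)$, and $z=t_3^2/t_4$, we get
$$
f_X=\frac{\big((1+x)^2+z\big)\big((1+y)^2+z^{-1}\big)}{xy},\qquad [f_X^m]=\sum_k\binom mk^2\binom{2k}m^2.
$$
This is the known period sequence $1,4,40,544,\dots$ of number 8 in \cite[Table 1]{ILP}.
\end{ex}

\section{The First Main Theorem}\label{sec:main}

\begin{thm}[First Main Theorem]\label{thm:main}
Let $X\subset G/P$ be a smooth Fano complete intersection. The Laurent polynomial $f_X$ of \eqref{eq:f} is a very weak Landau--Ginzburg model for $X$, and $X$ has a $\QQ$-Gorenstein degeneration to $\widetilde\PP(\Delta_{f_X}^*)$.
\end{thm}

\begin{proof}
By Theorem \ref{thm:degen}, only the period remains to be computed. Proposition \ref{prop:period} gives
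$$
n_d=\Big[e^{A_0}e^{A_1}\cdots e^{A_r}\prod_kB_k^{d_k}/d_k!\Big].
$$
By \eqref{eq:deg}, only the power $A_j^{\lambda_j\cdot d}$ in $e^{A_j}$ can contribute to this constant term. Since $\lambda_j\cdot d=\sum_kd_{jk}d_k$, we obtain
\begin{equation}\label{eq:coef}
n_d\prod_{j=1}^r(\lambda_j\cdot d)!=\bigg[\frac{A_0^{\lambda_0\cdot d}}{(\lambda_0\cdot d)!}\prod_k\frac1{d_k!}\Big(B_k\prod_{j=1}^rA_j^{d_{jk}}\Big)^{d_k}\bigg].
\end{equation}
Now expand $e^{sf_X}$ in the summands of \eqref{eq:f}. Consider the term with $m$ factors $A_0$ and $d_k$ factors $B_k\prod_jA_j^{d_{jk}}$. Its degree with respect to $u_0$ is $m-\lambda_0\cdot d$, so its constant term vanishes unless $m=\lambda_0\cdot d$. In that case the constant term is \eqref{eq:coef}, and the exponent of $s$ is $\lambda_0\cdot d+\sum d_k=\kappa_X\cdot d$. Comparing with \eqref{eq:QL} gives $[e^{s(f_X-\alpha)}]=G_X(s)$.
\end{proof}

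\section{Geometry of the Compactified Landau--Ginzburg Models}\label{sec:cy}

We keep the notation of Section \ref{subsec:ci} and write $f=f_X$.

\begin{thm}[Second Main Theorem]\label{thm:cy}
The torus $\operatorname{Spec}\CC[N]$ is an open subset of a projective variety $Z$ with $\QQ$-factorial Gorenstein terminal singularities, such that $f$ extends to a morphism $Z\to\PP^1$. The fiber over $\infty$ is a reduced anticanonical divisor. In particular, its complement is a fiberwise compactification of $f$ with trivial canonical class.
\end{thm}

We do not know that $\Delta_f$ is reflexive. We show instead that the lattice points of $\Delta_f^*$ surround the origin. This is V.\,Batyrev's criterion \cite{Bat} for a nondegenerate hypersurface to have a Calabi--Yau model. Our $f$ may be degenerate, so we then argue directly with the pencil.

\subsection{Lattice Points of the Dual Polytope}

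\begin{prop}\label{prop:interior}
A linear form $\xi$ on $\Lambda_\RR\oplus\RR^\ell$ which is nonnegative on $C_1$ and vanishes at $c$ is zero.
\end{prop}

\begin{proof}
Write $\xi(\lambda,a)=\xi_0(\lambda)+\sum_p\xi_pa_p$. Fix $\epsilon$ and $\delta$ which produce our word, as in Section \ref{subsec:paths}. Let $\theta_1\leq\dots\leq\theta_\ell$ be the crossing times of $\pi_\epsilon$, and put $\theta_0=0$ and $\theta_{\ell+1}=L$. Comparing coordinates gives
$$
c=\sum_{m=0}^\ell\mathbf e\big(\pi_\epsilon(\theta_m)-\pi_\epsilon(\theta_{m+1}),\,m\big).
$$
Call $m$ a \emph{break} if $\theta_m<\theta_{m+1}$. Both $0$ and $\ell$ are breaks. At a break, the first argument of $\mathbf e$ is ample. Therefore
\begin{equation}\label{eq:break}
\xi(\mathbf e(\omega_k,m))=0\qquad\text{for all }k\in K\text{ and all breaks }m.
\end{equation}
Taking $m=0$ gives $\xi_0=0$. Let $m_0<m_1$ be consecutive breaks, and put
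$$
R_m=\sum_{m_0<p\leq m}\xi_p\beta_p^\vee\qquad(m_0\leq m\leq m_1).
$$
It suffices to show that every $R_m$ vanishes.

The point $y=\pi_\epsilon(\theta_{m_1})$ pairs negatively with $\beta_p^\vee$ for $p\leq m_0$, to zero for $m_0<p\leq m_1$, and positively with all other positive coroots. So $w_{(m_0)}^{-1}y$ is dominant. Let $J$ index the simple roots orthogonal to it. Then the roots $\beta_p$ with $m_0<p\leq m_1$ form the positive system with simple roots $\eta_j=w_{(m_0)}\alpha_j$, $j\in J$. In particular, $\eta_j\in\Phi^P$ for $j\in J$, and $i_p\in J$ for these $p$.

Given $j\in J$, choose $k\in K$ with $\pair{\omega_k}{\eta_j^\vee}\geq1$. Lemma \ref{lem:points} applies to the indices $m_0\leq m$, with $\lambda=\omega_k$ and $\nu=w_{(m_0)}\omega_j$. Evaluating $\xi$ at the resulting point and using \eqref{eq:break}, we get $\pair{w_{(m_0)}\omega_j}{R_m}\geq0$. Thus $R_m$ is a nonnegative combination of the $\eta_j^\vee$. Consequently, every ample class pairs positively with $R_m$, unless $R_m=0$.

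By \eqref{eq:break} we have $\pair{\kappa}{R_{m_1}}=0$, so $R_{m_1}=0$. Let $y_p$ be the point where $\pi_\epsilon+\delta$ crosses the hyperplane of $\beta_p$. Summation by parts gives
$$
0=\sum_{m_0<p\leq m_1}\xi_p\pair{y_p}{\beta_p^\vee}=\sum_{m_0<m<m_1}\pair{y_m-y_{m+1}}{R_m}.
$$
These crossings occur at distinct times, so each $y_m-y_{m+1}$ is ample. Hence all $R_m$ vanish.
\end{proof}

\begin{cor}\label{cor:span}
The origin is interior to $\conv(\Delta_f^*\cap M)$. The vertices of $\Delta_f$ are primitive, and $\widetilde\PP(\Delta_f^*)$ is a toric Fano variety with canonical singularities.
\end{cor}

\begin{proof}
Let $\eta\in N_\RR$ be nonnegative on $\Delta_f^*\cap M$. We must show that $\eta=0$. View $\eta$ as a linear form on $\RR^\ell$ vanishing on $u_1,\dots,u_r$, and put
$$
\xi(\lambda,a)=\eta(a)-\sum_{k\in K}\pair{\lambda}{\alpha_k^\vee}\min_{S_{\omega_k}}\eta.
$$
Then $\xi$ is nonnegative on $C_1$. Adding points at which the minima are attained, we get $x\in S$ of degree $\kappa_X$ with $\xi(x)=0$. By \eqref{eq:slice}, the image of $x-c'$ lies in $\Delta_f^*\cap M$. So $\xi(c')\leq0$.

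But $c'=\sum_k(\omega_k,0)+c_0$ is a sum of points of $C_1$, so $\xi$ vanishes on each summand. For $j\geq1$ it follows that $\xi(c_j)=\xi(\lambda_j,0)+\eta(u_j)=0$. Hence $\xi(c)=0$, and Proposition \ref{prop:interior} gives $\eta=0$.

Now let $v$ be a nonzero lattice point of $\Delta_f$. It pairs negatively with some point of $\Delta_f^*\cap M$, and this pairing must equal $-1$. So $v$ is primitive and lies on the boundary of $\Delta_f$. This gives the remaining claims.
\end{proof}

\subsection{Construction of the Compactification}

\begin{proof}[Proof of Theorem \ref{thm:cy}]
By Corollary \ref{cor:span}, there is a projective simplicial fan in $M_\RR$ whose rays pass through the vertices of $\conv(\Delta_f^*\cap M)$. Let $Z_0$ be its toric variety and $D$ its boundary. At each such vertex $m$, the integer $f^\trop(m)$ is negative and at least $-1$. So $m$ is primitive, and the polar divisor of $f$ on $Z_0$ is exactly $D$. Let $H_1,H_2$ be the closures of two general fibers of $f$, and put $\Theta=\frac12(H_1+H_2)$. Then $K_{Z_0}+\Theta\sim_\QQ0$.

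Choose a resolution $Z_1\to Z_0$ on which $f$ is a morphism to $\PP^1$. Let $\Omega_N$ be the invariant volume form of the torus, and consider on $Z_1$ the divisor
$$
E=\dv(\Omega_N)+f^*(\infty).
$$
It is exceptional over $Z_0$. The form $\Omega_N$ has only simple poles, and only along toric valuations. The function $f$ has a pole along every such valuation, since the origin is interior to $\Delta_f$. Hence $E$ is effective.

The strict transform $\Theta_1$ of $\Theta$ is half the sum of two disjoint smooth fibers, so $(Z_1,\Theta_1)$ is terminal. Since $K_{Z_1}+\Theta_1\sim_\QQ E$, the divisor $E$ is the discrepancy divisor of $(Z_0,\Theta)$. It follows that $(Z_0,\Theta)$ is canonical and klt, and that all exceptional divisors of discrepancy zero appear on $Z_1$.

By \cite[Corollary 1.4.3]{BCHM}, there is a projective birational morphism $Z\to Z_0$, with $Z$ being $\QQ$-factorial, which extracts exactly these divisors. Let $H_1',H_2'$ be the strict transforms of $H_1,H_2$. Then $(Z,\frac12(H_1'+H_2'))$ is terminal, and so is $Z$. The torus is smooth and $(Z_0,\Theta)$ is terminal there. So $Z\to Z_0$ is small over the torus, and therefore an isomorphism over it.

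The divisors $H_1'$ and $H_2'$ span the pencil defined by $f$ on $Z$. Suppose that they meet. As they are $\QQ$-Cartier, their intersection has a component of codimension two. The terminal variety $Z$ is smooth at the generic point of this component. Blowing it up gives a divisor of discrepancy at most $1-\frac12-\frac12=0$, a contradiction. So $f$ is a morphism on $Z$.

Finally, every component of $E$ is contracted on $Z$, so $\dv(\Omega_N)=-f^*(\infty)$ there. Thus $K_Z$ is Cartier, and the fiber over $\infty$ is reduced and anticanonical.
\end{proof}

\begin{remark}
Let $n\geq2$, and let $H$ be a general fiber of $Z\to\PP^1$. It has terminal singularities and trivial canonical class. Since $Z$ is rational and has rational singularities, the sequence $0\to\mathcal O(K_Z)\to\mathcal O_Z\to\mathcal O_H\to0$ shows that $H$ is connected and that $H^i(\mathcal O_H)=0$ for $0<i<n-1$. For $n=3$ the general fiber is therefore a smooth K3 surface. In every dimension $Z$ is smooth in codimension two. We leave open whether $f_X$ always has a smooth Calabi--Yau compactification.
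\end{remark}

\begin{thebibliography}{CKKP26}
\small

\bibitem[AB04]{AB} V.\,Alexeev and M.\,Brion, \emph{Toric degenerations of spherical varieties}, Selecta Math. 10 (2004).

\bibitem[Bat17]{Bat} V.\,Batyrev, \emph{The stringy Euler number of Calabi--Yau hypersurfaces in toric varieties and the Mavlyutov duality}, Pure Appl. Math. Q. 13 (2017).

\bibitem[BCKS00]{BCKS} V.\,Batyrev, I.\,Ciocan-Fontanine, B.\,Kim, and D.\,van Straten, \emph{Mirror symmetry and toric degenerations of partial flag manifolds}, Acta Math. 184 (2000).

\bibitem[BK07]{BK} A.\,Berenstein and D.\,Kazhdan, \emph{Geometric and unipotent crystals II: from unipotent bicrystals to crystal bases}, Contemp. Math. 433 (2007).

\bibitem[BZ01]{BZ} A.\,Berenstein and A.\,Zelevinsky, \emph{Tensor product multiplicities, canonical bases and totally positive varieties}, Invent. Math. 143 (2001).

\bibitem[BCHM10]{BCHM} C.\,Birkar, P.\,Cascini, C.\,Hacon, and J.\,McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010).

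\bibitem[BR07]{BR} W.\,Bruns and T.\,R\"omer, \emph{$h$-vectors of Gorenstein polytopes}, J. Combin. Theory Ser. A 114 (2007).

\bibitem[Cal02]{Cal} P.\,Caldero, \emph{Toric degenerations of Schubert varieties}, Transform. Groups 7 (2002).

\bibitem[CKKP26]{CKKP} Y.\,Cho, M.\,Kim, Y.\,Kim, and E.\,Park, \emph{Newton--Okounkov bodies of partial flag varieties via cluster algebras}, arXiv:2606.08570.

\bibitem[Cho23]{Ch23} C.\,H.\,Chow, \emph{The $D_\hbar$-module mirror conjecture for flag varieties}, arXiv:2311.15523.

\bibitem[Cho25]{Ch25} C.\,H.\,Chow, \emph{Gamma conjecture I for flag varieties}, arXiv:2501.13221.

\bibitem[CCGK16]{CCGK} T.\,Coates, A.\,Corti, S.\,Galkin, and A.\,Kasprzyk, \emph{Quantum periods for 3-dimensional Fano manifolds}, Geom. Topol. 20 (2016).

\bibitem[CG07]{CG} T.\,Coates and A.\,Givental, \emph{Quantum Riemann--Roch, Lefschetz and Serre}, Ann. of Math. 165 (2007).

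\bibitem[DH15]{DH} C.\,Doran and A.\,Harder, \emph{Toric degenerations and the Laurent polynomials related to Givental's Landau--Ginzburg models}, arXiv:1502.02079.

\bibitem[FN17]{FN} N.\,Fujita and S.\,Naito, \emph{Newton--Okounkov convex bodies of Schubert varieties and polyhedral realizations of crystal bases}, Math. Z. 285 (2017).

\bibitem[ILP13]{ILP} N.\,Ilten, J.\,Lewis, and V.\,Przyjalkowski, \emph{Toric degenerations of Fano threefolds giving weak Landau--Ginzburg models}, J. Algebra 374 (2013); arXiv:1102.4664.

\bibitem[Jud16]{Judd} J.\,Judd, \emph{Tropical critical points of the superpotential of a flag variety}, arXiv:1606.06883.

\bibitem[KKPS19]{KKPS} A.\,Kasprzyk, L.\,Katzarkov, V.\,Przyjalkowski, and D.\,Sakovics, \emph{Projecting Fanos in the mirror}, arXiv:1904.02194.

\bibitem[Kim99]{Kim} B.\,Kim, \emph{Quantum hyperplane section theorem for homogeneous spaces}, Acta Math. 183 (1999).

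\bibitem[LT17]{LT} T.\,Lam and N.\,Templier, \emph{The mirror conjecture for minuscule flag varieties}, arXiv:1705.00758.

\bibitem[LP07]{LP} C.\,Lenart and A.\,Postnikov, \emph{Affine Weyl groups in $K$-theory and representation theory}, Int. Math. Res. Not. (2007).

\bibitem[Lit94]{Lit} P.\,Littelmann, \emph{A Littlewood--Richardson rule for symmetrizable Kac--Moody algebras}, Invent. Math. 116 (1994).

\bibitem[Miu13]{Miu} M.\,Miura, \emph{Minuscule Schubert varieties and mirror symmetry}, arXiv:1301.7632.

\bibitem[Nak99]{Nak} T.\,Nakashima, \emph{Polyhedral realizations of crystal bases for integrable highest weight modules}, J. Algebra 219 (1999).

\bibitem[Prz16]{Prz17} V.\,Przyjalkowski, \emph{Calabi--Yau compactifications of toric Landau--Ginzburg models for smooth Fano threefolds}, arXiv:1609.09740.

\bibitem[Prz18]{Prz18} V.\,Przyjalkowski, \emph{Toric Landau--Ginzburg models}, arXiv:1809.09230.

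\bibitem[PS15]{PS15} V.\,Przyjalkowski and C.\,Shramov, \emph{Laurent phenomenon for Landau--Ginzburg models of complete intersections in Grassmannians}, arXiv:1503.05525.

\bibitem[PS26]{PS26} V.\,Przyjalkowski and C.\,Shramov, \emph{Existence of weak Landau--Ginzburg models for weighted complete intersections}, arXiv:2610.38727.

\bibitem[Rie08]{Rie} K.\,Rietsch, \emph{A mirror symmetric construction of $qH^*_T(G/P)_{(q)}$}, Adv. Math. 217 (2008).

\end{thebibliography}

\end{document}
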